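# A short proof of the spectral gap for the bilateral shift on anisotropic Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marra and Smania proved that the transfer operator $\mathcal L$ of the two-sided full shift has a spectral gap on $B^s_{1,1}\otimes B^{-t}_{1,1}$. We give a short, self-contained proof of their whole theorem, on the same space. It rests on one estimate: $\mathcal L^k$ is exponentially close to an explicit finite-rank operator that satisfies a Doeblin condition uniformly in $k$. The proof removes two restrictions on $(s,t)$, and a refinement gives the exact essential spectral radius.

## 1. Introduction

### Previous work

The result in question is Theorem 1 of Marra and Smania [MS]. To my knowledge, theirs is the only proof. It has four components:

1. Haar-coefficient estimates for the branch operators, once on each half-shift, followed by a three-case bound on the essential spectral radius [MS, §§6–8].
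2. A five-step analysis of the peripheral spectrum in the style of [BKL], which uses the existence and mixing of the one-sided Gibbs state [MS, §9].
3. A four-case computation of double Haar coefficients for multipliers [MS, §9].
4. Properties of the Besov spaces imported from [S] and [MMS].

Galatolo and Lucena [GL] prove a related gap for skew products with contracting fibres. They use different spaces, and they assume a Lasota–Yorke inequality and convergence to equilibrium for the base map.

### What is new

We write down a finite-rank operator $\mathcal K_k$ and bound $\|\mathcal L^k-\mathcal K_k\|$ by testing on the indicator of one cylinder (Proposition 5). This single bound gives boundedness and the essential spectral radius estimate. It also shows that a power of $\mathcal L$ contracts the distributions of mass zero, in an equivalent norm.

Thus component 2 disappears. We use neither the Ruelle–Perron–Frobenius convergence theorem nor a compact embedding. The existence and mixing of the Gibbs state come out as conclusions. No Haar coefficients of any operator are computed: duality, multipliers and evaluation on observables all follow from two short lemmas, proved here.

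The result is also stronger. The gap holds for every $t\in(0,1)$, whereas Theorem 1 of [MS] requires $s<t<t^-$, with $t^-$ a Hölder exponent of the potential on the past. Theorem 2 below replaces the upper bound on the essential spectral radius by an exact formula. It is not needed for Theorem 1.

### Borrowed ideas

Decomposition into indicators is the atomic method of [S]. Describing $B^{-t}_{1,1}$ through Dirac masses is due to [MMS]; we use this in the form of the Arens–Eells universal property [AE]. Approximation by locally constant functions is a classical way to estimate essential spectra; see [CI]. Combining Doeblin's argument with a second inequality in a weighted norm follows Hairer and Mattingly [HM]. A pair of strong and weak inequalities of the same shape as ours is used by Galatolo, Nisoli and Saussol [GNS].

## 2. Setting and statement

**The shift.** Let $\mathcal A$ be an alphabet with $n\ge2$ letters. Let $X=\mathcal A^{\{0,1,\dots\}}$ and $Y=\mathcal A^{\{\dots,-2,-1\}}$, with one-sided shifts $\sigma_+$ and $\sigma_-$. We write concatenations with a word $w\in\mathcal A^k$ as $wx$ and $yw$. The cylinders are the sets $wX$ and $Yw$. The *children* of a cylinder are its $n$ subcylinders of the next length. The bilateral shift on $X\times Y$ satisfies
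$$\sigma^k(wx,y)=(x,yw).$$

Let $\phi:X\to\mathbb R$ and $\psi:Y\to\mathbb R$ be Hölder potentials of pressure zero. Let $m_+$ and $m_-$ be their reference probabilities, and put $m=m_+\times m_-$. We use only the defining property
$$\int_{wX}f\,dm_+=\int g_w(x)f(wx)\,dm_+(x),\qquad g_w(x)=\exp\sum_{j<k}\phi(\sigma_+^j(wx)),\tag{1}$$
and its mirror image for $m_-$ and $\psi$. In [MS], $X,Y,\phi,\psi$ are called $I^+,I^-,\phi_+,\psi_-$.

Constants $C$, and those implicit in $\asymp$, depend only on the potentials and the exponents. They never depend on $k$ or on words.

A *Gibbs state* of $\phi$ is a $\sigma$-invariant probability $\nu$ with $\nu(wX\times Y)\asymp g_w(x)$. Let $M_+$ be the supremum of the integral of $\phi$ over $\sigma_+$-invariant probabilities. Define $M_-$ likewise from $\psi$ and $\sigma_-$.

**Metrics.** Write $|Q|$ for the measure of a subset $Q$ of $X$ or $Y$, and put $|w|_+=|wX|$ and $|w|_-=|Yw|$. The distance $d_\pm$ between two distinct points is the measure of the smallest cylinder containing both. All Hölder spaces below refer to these ultrametrics. For a Banach space $Z$, the norm of $C^\beta(Y,Z)$ is the maximum of the sup norm and the Hölder constant, and similarly on $X$.

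**The spaces.** *Test functions* are the locally constant functions, that is, the linear combinations of indicators of cylinders. *Distributions* are the linear functionals on test functions. Finite measures are distributions. So are integrable functions, viewed as densities for the reference measure.

Split each cylinder into two nonempty unions of children. Keep splitting the pieces in two until single children are reached. This gives a binary tree of *cells* $Q=Q'\sqcup Q''$ that includes all cylinders. Put $u_Q=1_Q/|Q|$. The *atoms of order $q$* are the constant $1$ and the Haar functions
$$|Q|^q\,(u_{Q'}-u_{Q''}).$$
They are pairwise orthogonal. They span the test functions, because
$$u_{Q'}-u_Q=\frac{|Q''|}{|Q|}\,(u_{Q'}-u_{Q''}),\tag{2}$$
and symmetrically for $Q''$. Hence any series of atoms defines a distribution, and that distribution determines the coefficients.

Let $a$ run over the atoms of order $s$ on $X$, and $b$ over those of order $-t$ on $Y$. The spaces of [MS],
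$$B_+=B^s_{1,1}(X),\qquad B_-=B^{-t}_{1,1}(Y),\qquad B=B^{s,-t},$$
consist of the series $\sum c_a a$, $\sum c_b b$ and $\sum c_{ab}\,a\otimes b$ with summable complex coefficients. Their norms $\|\cdot\|_+$, $\|\cdot\|_-$ and $\|\cdot\|$ are the $\ell^1$ norms of the coefficients. Norm convergence implies convergence on each test function.

**The operator.** For a distribution $\mu$ on $X\times Y$ and a test function $\chi$, set
$$\langle\mathcal L\mu,\chi\rangle=\langle\mu,\chi\circ\sigma\rangle .$$
For a bounded operator $T$, let $\|T\|_e$ be its distance to the compact operators. Its essential spectral radius is $r_e(T)=\lim\|T^k\|_e^{1/k}$. This agrees with the other usual definitions [N].

**Theorem 1.** *Let $s,t\in(0,1)$, $r=1/(1-s)$ and $r^*=1/s$.*

- **(i), (ii)** *The metrics $d_+$ and $d_-$ are Hölder equivalent to the usual metrics.*
- **(iii)** *$B_+$ embeds continuously in $L^r(m_+)$. It contains $C^\beta(X)$ for every $\beta>s$, and it contains unbounded, hence discontinuous, functions.*
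- **(iv)** *$B_-^*=C^t(Y)$, with equivalent norms.*
- **(v)** *The space $B$ has these properties.*
  - *$\|f\otimes g\|=\|f\|_+\|g\|_-$ for $f\in B_+$ and $g\in B_-$.*
  - *Test functions are dense in $B$.*
  - *Suppose that, for some $\beta>s$, the map $y\mapsto\rho(\cdot,y)$ has finite norm $H(\rho)$ in $C^t(Y,C^\beta(X))$. Then $\rho$ is a multiplier, with $\|\rho\mu\|\le CH(\rho)\|\mu\|$. If $s<t$, this covers every $\rho$ that is uniformly $2t$-Hölder in each variable.*
  - *Suppose that $\gamma$ is Borel and $y\mapsto\gamma(\cdot,y)$ has finite norm $K(\gamma)$ in $C^t(Y,L^{r^*}(m_+))$. Then every $\mu\in B$ can be evaluated on $\gamma$, with $|\langle\mu,\gamma\rangle|\le CK(\gamma)\|\mu\|$.*
- **(vi)** *The measure $m$ is quasi-invariant, and $\mathcal L$ restricts to its transfer operator on $L^1(m)$.*

*By (i), $\phi\in C^\alpha(X)$ for some $\alpha>0$. If $s<\alpha$, the following also hold.*

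- **(A)** *$L^1(m)\cap B$ is $\mathcal L$-invariant and dense in both $L^1(m)$ and $B$. The operator $\mathcal L$ is bounded on $B$, and is the unique bounded extension of the transfer operator from $L^1(m)\cap B$.*
- **(B)** *If $\mu\in B$ is a measure, then $\mathcal L\mu=\sigma_*\mu$.*
- **(C)** *The spectral radius of $\mathcal L$ on $B$ is $1$.*
- **(D)** *$\mathcal L$ is quasi-compact, with $r_e(\mathcal L)\le\max\{e^{sM_+},e^{tM_-}\}<1$.*
- **(E)** *The only point of the spectrum on the unit circle is $1$. Its generalized eigenspace is spanned by the unique Gibbs state $\nu$ of $\phi$.*
- **(F)** *There is $\lambda\in(0,1)$ such that, for all $\mu\in B$, all $k\ge0$ and all $\rho,\gamma$ as in (v),*
$$\big|\langle\mathcal L^k(\rho\mu),\gamma\rangle-\langle\mu,\rho\rangle\langle\nu,\gamma\rangle\big|\le C\lambda^kH(\rho)K(\gamma)\|\mu\|.$$

This contains [MS, Theorem 1] item by item, with the same threshold $s^+=\alpha$ and with $t^-=1$. The dependence on $\rho$ in (F), which homogeneity forces, is left implicit in [MS].

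**Theorem 2.** *Let $s,t\in(0,1)$ with $s<\alpha$. Let $P(\phi+t\psi)$ be the topological pressure of $(x,y)\mapsto\phi(x)+t\psi(y)$ under $\sigma$. Then*
$$r_e(\mathcal L)=\max\{e^{sM_+},\,e^{P(\phi+t\psi)}\}.$$

## 3. Bounded distortion

This section records standard consequences of (1). Everything except (5) is also used in mirror form on $Y$.

By (1), $p_w=g_w/|w|_+$ is a probability density on $X$. The oscillation of $\phi$ on cylinders of length $j$ is summable in $j$, so the oscillation of $\log g_w$ is bounded uniformly in $w$. Hence there is $c\in(0,1)$ with
$$c\le p_w\le1/c\qquad\text{for all words }w.\tag{3}$$
Since $|wv|_+=|w|_+\int_{vX}p_w\,dm_+$, it follows that
$$|wv|_+\asymp|w|_+|v|_+,\qquad d_+(wx,wx')\asymp|w|_+\,d_+(x,x').\tag{4}$$

In particular, for some $\kappa>0$, each child carries a fraction at least $\kappa$, and so at most $1-\kappa$, of its parent's measure. Thus $\kappa^k\le|w|_\pm\le(1-\kappa)^k$ for $w\in\mathcal A^k$. This proves **(i)** and **(ii)**. It also follows that each half of a cell $Q$ carries a fraction in $[\kappa,1-\kappa]$ of $|Q|$, and that $\operatorname{diam}Q\le|Q|/\kappa$.

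The function $\log g_w(x)$ is the sum of $\phi(vx)$ over the nonempty suffixes $v$ of $w$. By (4), its $\alpha$-Hölder constant is at most $C\sum_j(1-\kappa)^{j\alpha}$. With (3), this gives
$$\|p_w\|_{C^\alpha}\le C.\tag{5}$$

Put $\theta_k^\pm=\max_{w\in\mathcal A^k}|w|_\pm$. Then
$$\lim_k(\theta_k^\pm)^{1/k}=e^{M_\pm}\le1-\kappa.\tag{6}$$
Indeed, with $S_k\phi=\sum_{j<k}\phi\circ\sigma_+^j$, (3) gives $\log\theta_k^+=\max S_k\phi+O(1)$. Integrating against invariant measures gives $\max S_k\phi\ge kM_+$. Conversely, let $x_k$ maximize $S_k\phi$. Every weak limit point of $\frac1k\sum_{j<k}\delta_{\sigma_+^jx_k}$ is invariant, so $\limsup\frac1k\max S_k\phi\le M_+$.

Finally, apply (1) and its mirror image to single letters $i$. They show that $\sigma_*m=Jm$, where $J(x,yi)=e^{\phi(ix)-\psi(yi)}>0$. Hence $\mathcal Lh=J\cdot h\circ\sigma^{-1}$ for $h\in L^1(m)$, which proves **(vi)**.

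## 4. Two lemmas on the spaces

The first lemma reduces estimates on $B_+$ to indicators of cylinders.

**Lemma 3.**

(a) *$\|1_P\|_+\le C|P|^{1-s}$ for every cylinder $P\subset X$.*

(b) *Every $f\in B_+$ is a series $\sum c_i1_{P_i}$ over cylinders, with $\sum|c_i||P_i|^{1-s}\le C\|f\|_+$. Consequently $\|f\|_{L^r}\le C\|f\|_+$, and every bounded operator $R$ on $L^1(m_+)$ satisfies*
$$\|Rf\|_+\le\sum|c_i|\,\|R1_{P_i}\|_+ .$$

(c) *If $\beta>s$, then $\|hf\|_+\le C\|h\|_{C^\beta}\|f\|_+$.*

*Proof.* (a) By (2), $\|u_{Q'}-u_Q\|_+\le|Q|^{-s}$. Sum this along the chain of cells from $X$ down to $P$. The terms grow geometrically, so $\|u_P\|_+\le C|P|^{-s}$.

(b) Each atom is a sum of at most $n$ terms $c_i1_{P_i}$ with $|c_i||P_i|^{1-s}\le1/\kappa$. This gives the series. Since $\|1_P\|_{L^r}=|P|^{1-s}$, it converges absolutely in $L^r$, hence in $L^1$. So $R$ can be applied term by term.

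(c) By (b), it suffices to show $\|h1_P\|_+\le C|P|^{1-s}$ when $\|h\|_{C^\beta}=1$. Define $h_j$ to be zero off $P$ and, on each cylinder $S$ lying $j$ generations below $P$, to equal one value that $h$ takes on $S$. Then $h_j\to h1_P$ uniformly, and $\|h_0\|_+\le C|P|^{1-s}$. For $j\ge1$, the difference $h_j-h_{j-1}$ is, on each such $S$, a constant of modulus at most $C|S|^\beta$. By (a),
$$\|h_j-h_{j-1}\|_+\le C\sum_S|S|^{1+\beta-s}\le C|P|(1-\kappa)^{j(\beta-s)}.$$
Sum over $j$. ∎

Part **(iii)** follows from (b) and from (c) with $f=1$. For an unbounded element of $B_+$, take $\sum_k1_{P_k}$, where the $P_k$ are nested cylinders of length $k$.

The second lemma reduces estimates on $B$ to the measures $f\otimes\delta_y$.

**Lemma 4.** *Let $Z$ be a Banach space.*

(a) *The map $y\mapsto\delta_y$ belongs to $C^t(Y,B_-)$.*

(b) *For each $G\in C^t(Y,Z)$ there is a unique bounded operator $T:B_-\to Z$ with $T\delta_y=G(y)$. It satisfies $\|T\|\le C\|G\|_{C^t}$.*

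(c) *Let $T_y:B_+\to Z$ be linear maps such that $y\mapsto T_yf$ has $C^t$ norm at most $D\|f\|_+$ for every $f$. Then there is a unique bounded operator $T:B\to Z$ with $T(f\otimes\delta_y)=T_yf$. It satisfies $\|T\|\le CD$. For test functions $\mu$,*
$$T\mu=\int T_y\big(\mu(\cdot,y)\big)\,dm_-(y).$$

*Proof.* (a) By (2), $\|u_{Q'}-u_Q\|_-\le|Q|^t$. Along the chain of cells shrinking to $y$, these bounds decrease geometrically. So $u_Q$ converges in $B_-$, necessarily to $\delta_y$, and $\|\delta_y-u_Q\|_-\le C|Q|^t$ whenever $y\in Q$. Apply this with $Q=Y$, and with $Q$ the smallest cylinder containing two given points.

(b) A test function $g$ equals the $B_-$-valued integral $\int g(y)\delta_y\,dm_-(y)$, since both sides agree as distributions. So we must have
$$Tg=\int gG\,dm_- ,$$
which proves uniqueness.

Define $T$ on test functions by this formula. Then $\|T1\|\le\|G\|_{C^t}$. The vectors $Tu_{Q'}$ and $Tu_{Q''}$ are averages of $G$ over subsets of $Q$, so they differ by at most $\|G\|_{C^t}(|Q|/\kappa)^t$. Thus $T$ is bounded by $C\|G\|_{C^t}$ on atoms, and it extends to $B_-$ with the same bound. Letting $Q$ shrink to $y$ gives $T\delta_y=\lim Tu_Q=G(y)$.

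(c) The space $B$ is the $\ell^1$-sum of the copies $a\otimes B_-$ of $B_-$. Apply (b) on each copy with $G(y)=T_ya$. The stated identities follow by expanding in the atoms $a$. ∎

Parts (a) and (b), with $Z=\mathbb C$, prove **(iv)**.

**Proof of (v).** The first two assertions are immediate from the $\ell^1$ definition. For the other two, apply Lemma 4(c) to
$$T_yf=\big(\rho(\cdot,y)f\big)\otimes\delta_y\qquad\text{and}\qquad T_yf=\int f(x)\gamma(x,y)\,dm_+(x).$$
The hypothesis holds in the first case by Lemmas 3(c) and 4(a). It holds in the second by Lemma 3(b) and Hölder's inequality. On test functions, the resulting maps are $\mu\mapsto\rho\mu$ and $\mu\mapsto\int\mu\gamma\,dm$, so they are the required continuous extensions. By density,
$$\langle\rho\mu,\chi\rangle=\langle\mu,\rho\chi\rangle\qquad\text{for all $\mu\in B$ and all test functions $\chi$.}\tag{7}$$

Finally, let $\rho$ be uniformly $2t$-Hölder in each variable. Then
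$$\begin{aligned}|\rho(x,y)-\rho(x',y)-\rho(x,y')+\rho(x',y')|&\le C_\rho\min\{d_+(x,x'),d_-(y,y')\}^{2t}\\&\le C_\rho\,d_+(x,x')^t\,d_-(y,y')^t.\end{aligned}$$
So $H(\rho)<\infty$ with $\beta=t$, which is allowed when $s<t$. ∎

## 5. The spectral gap

From now on $s<\alpha$. By (5) and Lemma 3(c), multiplication by $p_w$ is bounded on $B_+$, uniformly in $w$. In particular, $\|p_w\|_+\le C$.

Fix a point $o\in Y$. For $\mu\in B$, put $\mu[w]=\langle\mu,1_{wX\times Y}\rangle$. Define the finite-rank operator
$$\mathcal K_k\mu=\sum_{w\in\mathcal A^k}\mu[w]\;p_w\otimes\delta_{ow}.$$
It spreads the mass $\mu[w]$ evenly over $wX\times\{o\}$ and then applies $\sigma^k$.

**Proposition 5.** *$\mathcal L$ is bounded on $B$, and*
$$\|\mathcal L^k-\mathcal K_k\|\le C\varepsilon_k,\qquad\varepsilon_k=(\theta_k^+)^s+(\theta_k^-)^t.$$

*Proof.* For $f\in B_+$ and $w\in\mathcal A^k$, put
$$f[w]=\int_{wX}f\,dm_+,\qquad R_wf=g_w\,f(w\,\cdot)-f[w]\,p_w .$$
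By (1) and the formula $\sigma^k(wx,y)=(x,yw)$,
$$\mathcal L^k(f\otimes\delta_y)=\sum_w g_w\,f(w\,\cdot)\otimes\delta_{yw}.\tag{8}$$
Therefore
$$T_yf:=(\mathcal L^k-\mathcal K_k)(f\otimes\delta_y)=\sum_wR_wf\otimes\delta_{yw}+\sum_wf[w]\,p_w\otimes(\delta_{yw}-\delta_{ow}).$$

By Lemma 4(a) and (4), the map $y\mapsto\delta_{yw}$ has norm at most $C$ in $C^t(Y,B_-)$. For the same reason, $y\mapsto\delta_{yw}-\delta_{ow}$ has norm at most $C|w|_-^t$. Hence
$$\|y\mapsto T_yf\|_{C^t(Y,B)}\le C\sum_w\|R_wf\|_++C\sum_w|w|_-^t\,\big|f[w]\big|.\tag{9}$$
The second sum is at most $(\theta_k^-)^t\|f\|_{L^1}\le C(\theta_k^-)^t\|f\|_+$.

We claim that the first sum is at most $C(\theta_k^+)^s\|f\|_+$. By Lemma 3(b), it suffices to bound it by $C(\theta_k^+)^s|P|^{1-s}$ when $f=1_P$ and $P$ is a cylinder.

If $P$ has length at most $k$, then $f$ is constant on each $wX$, so every $R_wf$ vanishes. Otherwise $P=wvX$ for one $w\in\mathcal A^k$, and only this $w$ contributes. By Lemma 3(a) and (4),
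$$\|R_w1_P\|_+=\big\|p_w\big(|w|_+1_{vX}-|wv|_+\big)\big\|_+\le C|w|_+|v|_+^{1-s}\le C|w|_+^s\,|P|^{1-s}.$$
This proves the claim.

Lemma 4(c) now gives an operator $T$ on $B$ with $\|T\|\le C\varepsilon_k$ and $T(f\otimes\delta_y)=T_yf$. For each test function $\chi$, the bounded functionals $\mu\mapsto\langle(T+\mathcal K_k)\mu,\chi\rangle$ and $\mu\mapsto\langle\mu,\chi\circ\sigma^k\rangle$ agree on all $f\otimes\delta_y$. By uniqueness in Lemma 4(c), they agree on $B$. Thus $\mathcal L^k=T+\mathcal K_k$. ∎

**Proof of (A), (B) and (D).** The operator $\mathcal L$ preserves $L^1(m)$ by (vi), and is bounded on $B$ by Proposition 5. The intersection of these spaces contains the test functions, which are dense in both. This gives (A). Part (B) holds by the definition of $\mathcal L$, since a measure is determined by its values on test functions. Since $\mathcal K_k$ has finite rank, $\|\mathcal L^k\|_e\le C\varepsilon_k$, and (6) gives (D). ∎

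**Proof of (C), (E) and (F).** Let $\pi:B\to B_+$ be the marginal, given by $\pi(f\otimes g)=\langle g,1\rangle f$. It simply deletes the coefficients with $b\ne1$, so it is bounded. Put $|\mu|_0=\|\pi\mu\|_{L^1}$. Since $\mu[w]=\int_{wX}\pi\mu\,dm_+$, we have
$$\sum_{w\in\mathcal A^k}\big|\mu[w]\big|\le|\mu|_0\le C\|\mu\|,\qquad\text{and hence}\qquad\|\mathcal K_k\mu\|\le C|\mu|_0 .$$

Consider the closed, $\mathcal L$-invariant hyperplane $B_0=\{\mu\in B:\langle\mu,1\rangle=0\}$. For $\mu\in B_0$ we have $\sum_w\mu[w]=0$, so
$$\pi\mathcal K_k\mu=\sum_w\mu[w]\,(p_w-c).$$
By (3), each $p_w-c$ is nonnegative, and its integral is $1-c$. Therefore $|\mathcal K_k\mu|_0\le(1-c)|\mu|_0$.

Proposition 5 transfers both bounds from $\mathcal K_k$ to $\mathcal L^k$. There is a constant $A$, independent of $k$, such that for all $\mu\in B_0$,
$$\|\mathcal L^k\mu\|\le A\varepsilon_k\|\mu\|+A|\mu|_0,\qquad|\mathcal L^k\mu|_0\le A\varepsilon_k\|\mu\|+(1-c)|\mu|_0 .$$
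Put $\eta=c/(2A)$, and use the equivalent norm $N(\mu)=|\mu|_0+\eta\|\mu\|$. Fix $k\ge1$ so large that $(1+\eta)A\varepsilon_k\le\eta/2$. Then
$$N(\mathcal L^k\mu)\le(1-c/2)|\mu|_0+(\eta/2)\|\mu\|\le(1-c/2)N(\mu).$$
Iterating, with $\lambda=(1-c/2)^{1/k}$, we obtain
$$\|\mathcal L^j\mu\|\le C\lambda^j\|\mu\|\qquad(\mu\in B_0,\ j\ge0).\tag{10}$$

Apply (10) to $\mathcal Lm-m\in B_0$. It shows that $\mathcal L^jm$ converges in $B$ to some $\nu$, and $\mathcal L\nu=\nu$. By Proposition 5, $\nu$ is also the limit of the probability measures $\mathcal K_jm$. Test functions are uniformly dense in the continuous functions, so $\nu$ is an invariant Borel probability. The marginal densities $\pi\mathcal K_jm=\sum_{w\in\mathcal A^j}|w|_+p_w$ lie between $c$ and $1/c$. Hence $\nu(vX\times Y)\asymp|v|_+\asymp g_v$ for all words $v$, and $\nu$ is a Gibbs state.

Now $B=\mathbb C\nu\oplus B_0$. The operator $\mathcal L$ is the identity on the first summand and has spectral radius at most $\lambda$ on the second. This gives (C) and the spectral assertions of (E).

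By (7), $\rho\mu-\langle\mu,\rho\rangle\nu$ lies in $B_0$. Apply (10) to it and evaluate on $\gamma$ using (v). This gives (F).

It remains to check that the Gibbs state is unique. Taking $\mu=\nu$ and test functions $\rho,\gamma$ in (F) shows that $\nu$ is mixing. Every two-sided cylinder $vX\times Yw$ is a shift of $wvX\times Y$, so any Gibbs state is at most a constant times $\nu$. By ergodicity, it equals $\nu$. ∎

This completes the proof of Theorem 1.

## 6. Complement: proof of Theorem 2

Put $Z_k=\sum_{w\in\mathcal A^k}|w|_+|w|_-^t$. By (3) and its mirror image, the $k$-th Birkhoff sum of $\phi+t\psi$ on $wX\times Y$ is $\log(|w|_+|w|_-^t)+O(1)$. By the definition of pressure, $Z_k^{1/k}\to e^{P(\phi+t\psi)}$.

**Upper bound.** We estimate the second sum in (9) more carefully. Let $f=1_{vX}$, and let $j$ be the smaller of $k$ and the length of $v$. By (4), that sum is at most
$$C|v|_+Z_{k-j}\le C(\theta_j^+)^sZ_{k-j}\,|v|_+^{1-s}.$$
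Using Lemma 3(b), the proof of Proposition 5 therefore gives
$$\|\mathcal L^k-\mathcal K_k\|\le C\max_{0\le j\le k}(\theta_j^+)^sZ_{k-j}.$$
The right side is $O(\tau^k)$ for every $\tau>\max\{e^{sM_+},e^{P(\phi+t\psi)}\}$.

**Lower bound.** Fix $k$. Suppose that $\|\mu_i\|\le C$ and that $\mathcal L^k\mu_i\to0$ on every test function as $i\to\infty$. Then
$$\liminf_i\|\mathcal L^k\mu_i\|\le C\|\mathcal L^k\|_e.\tag{11}$$
To see this, let $S$ be compact, and pass to a subsequence with $S\mu_i\to\xi$. The norm is an $\ell^1$ norm, and each coefficient of $\mathcal L^k\mu_i$ tends to zero. So
$$\|(\mathcal L^k-S)\mu_i\|=\|\mathcal L^k\mu_i\|+\|\xi\|+o(1),$$
which gives (11). We apply it to two sequences, bounded by Lemmas 3(a) and 4(a).

First choose $w\in\mathcal A^k$ with $|w|_+=\theta_k^+$, and words $v_i$ of length $i$. Put
$$\mu_i=|wv_i|_+^{s-1}\,1_{wv_iX}\otimes\delta_o .$$
Then $\mathcal L^k\mu_i$ is a positive measure of mass $|wv_i|_+^s\to0$. By (8), its marginal is $|wv_i|_+^{s-1}g_w1_{v_iX}$, whose $L^r$ norm is $\asymp|w|_+^s$. Lemma 3(b) and (11) give $(\theta_k^+)^s\le C\|\mathcal L^k\|_e$.

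Next choose $y_i\to o$ with $y_i\ne o$, and put
$$\mu_i=d_-(y_i,o)^{-t}\;1\otimes(\delta_{y_i}-\delta_o).$$
By (8),
$$\mathcal L^k\mu_i=d_-(y_i,o)^{-t}\sum_{w\in\mathcal A^k}g_w\otimes(\delta_{y_iw}-\delta_{ow}).$$
This vanishes on any given test function for large $i$. Let $\gamma(x,y)=\min_{w\in\mathcal A^k}d_-(y,ow)^t$, so that $K(\gamma)\le1$. We have $\gamma(x,ow)=0$ and, by (4),
$$\gamma(x,y_iw)=d_-(y_iw,ow)^t\asymp|w|_-^t\,d_-(y_i,o)^t.$$
Thus $\langle\mathcal L^k\mu_i,\gamma\rangle\asymp Z_k$. Part (v) and (11) give $Z_k\le C\|\mathcal L^k\|_e$.

Taking $k$-th roots in these two lower bounds completes the proof. ∎

**Example.** Let $n=2$, and let $m_+$ and $m_-$ be Bernoulli with weights $(\frac12,\frac12)$ and $(p,1-p)$, where $p>\frac12$. Then
$$r_e(\mathcal L)=\max\Big\{2^{-s},\ \tfrac12\big(p^t+(1-p)^t\big)\Big\}.$$
The bound in (D) is $\max\{2^{-s},p^t\}$. As $p\to1$, that bound tends to $1$, while the true value is eventually $2^{-s}$.
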